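\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cc}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\oD}{\overline D}
\newcommand{\La}{\Lambda}
\title{Optimal bounds of topology of complex polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction, main results and the plan of the paper}

\begin{definition}
A homogeneous polynomial in two variables is called {\it generic} if it is a
product of pairwise nonproportional linear forms.
\end{definition}

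Throughout the paper $H(x,y)$ is a complex polynomial of degree $d=n+1\geq3$
whose highest homogeneous part $h$ is generic. We write
$$H'=H-h,\qquad S_t=\{H=t\},\qquad D_r=\{z\in\cc:|z|<r\}.$$

Novikov and Yakovenko \cite{ny} showed that the roots of a monic polynomial in
one variable with critical values in the unit disc form a set of absolutely
bounded diameter. In two variables they proved that $h$ and a bound of the
critical values determine a bound of $H'$, after a translation. They asked for
an explicit bound, and Glutsyuk \cite{g} found one. His main theorem says that,
for a suitably normalized $H$, the topology of the curves $S_t$, $|t|\leq5$,
lies in a bidisc with radii at most
\begin{equation}(c')^{-14n^3}n^{65n^3}.\label{old}\end{equation}
Here $c'/n$ is a lower bound of the gaps between the zero lines of $h$. The
theorem was applied to zeros of Abelian integrals in \cite{gi}. We know of no
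later improvement of (\ref{old}).

We obtain the following results:

- the best bound that can replace (\ref{old}) equals
$$\frac{\sqrt n}{c'}\Big(1+\frac{\sqrt n}{\log(n/c')}\Big)$$
up to an absolute factor, for all $n$ and $c'$ (Theorem \ref{main});

- for each individual $H$, in any coordinates, both radii of the smallest
bidisc are determined up to absolute factors by $h$ and the range of $t$
(Theorem \ref{comp} and Corollary \ref{bidisc});

- the exponents of order $n^4$ in the bounds from \cite{g} of the lower terms
and of the largest critical value can be replaced by exponents of order $n$
(Addendum to Theorem \ref{main} and Theorem \ref{crit}). In the latter bound we
find the optimal power of $c'$.

\subsection{The plan of the paper}

The results are stated in 1.2, and the method is described in 1.3. Section 2
compares the level curves of $H$ with those of $h$ and proves Theorem
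\ref{comp} and Corollary \ref{bidisc}. Section 3 solves an extremal problem for
the zero lines of $h$ and deduces the remaining statements.

\subsection{Upper bounds of topology and lower terms}

We use the terminology of \cite{g}. The norm $\|\cdot\|$ of a homogeneous
polynomial is the maximum of its modulus on the unit sphere. For an arbitrary
polynomial one adds the norms of its homogeneous parts. The Fubini--Study
distance between two complex lines through $0$ is the angle between them, which
lies in $[0,\pi/2]$. If $\alpha$ is the least distance between two zero lines
of $h$, put
$$c'=c'(H)=c'(h)=\min(1,n\alpha).$$

\begin{definition}
Suppose that $0$ is a critical point of $H$ and $\|h\|=1$. Then $H$ is {\it
weakly normalized} if its critical values lie in $\oD_2$. It is {\it
centrally-rescaled} if $H(0)=0$ and $\|H'\|=1$.
\end{definition}

\begin{definition}
Let $\oD_{X,Y}=\oD_X\times\oD_Y$. The topology of $S_t$ is {\it contained in}
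$\oD_{X,Y}$ if $S_t\setminus\oD_{X,Y}$ is the union of $d$ disjoint graphs of
holomorphic functions on $\{|x|>X\}$.
\end{definition}

In \cite{g} the bidisc is open and $H'$ is required to be nonconstant. Neither
convention affects the results below.

For $n\geq2$ and $0<c\leq1$ let $R_0(n,c)$ be the infimum of the numbers $R$
with the following property. For each weakly normalized $H$ of degree $n+1$
with $c'(H)\geq c$ there are orthonormal coordinates and radii $X\leq Y\leq R$
such that $\oD_{X,Y}$ contains the topology of all the curves $S_t$,
$|t|\leq5$. Thus \cite[Theorem 1.8]{g} says that
$R_0(n,c)\leq c^{-14n^3}n^{65n^3}$.

\begin{theorem}\label{main}
For all $n\geq2$ and $0<c\leq1$ one has
\begin{equation}
10^{-4}\,\mathcal R\leq R_0(n,c)\leq10^8\,\mathcal R,\qquad
\mathcal R=\frac{\sqrt n}c\Big(1+\frac{\sqrt n}{\log(n/c)}\Big).\label{new}
\end{equation}
For each weakly normalized $H$ one can also choose the orthonormal coordinates
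so that $X\leq7\cdot10^4\sqrt n/c'$ and $X\leq Y\leq3\cdot10^6n/c'$.
\end{theorem}

\noindent{\bf Addendum.} {\it Every weakly normalized polynomial satisfies}
$$\|H'\|\leq(10^8n^3/c')^{n-1}.$$

In particular, $R_0(n,1)$ has order $n/\log n$, and for $c\leq e^{-\sqrt n}$
the order of $R_0(n,c)$ is $\sqrt n/c$.

\begin{theorem}\label{crit}
Every centrally-rescaled polynomial has a critical value of modulus greater
than
$$(c')^n\,(10^8n^3)^{-(n+1)}.$$
The exponent $n$ of $c'$ cannot be decreased, whatever positive factor
depending only on $n$ is used.
\end{theorem}

The corresponding bounds in \cite{g} are $(c')^{-13n^4}n^{64n^4}$ for $\|H'\|$
and $(c')^{13n^4}n^{-63n^4}$ for the critical value.

These statements are deduced from a theorem that needs no normalization. Let
$(x,y)$ be any linear coordinates with $h(0,1)\neq0$. Put
\begin{equation}
\begin{gathered}
p(w)=h(1,w)=p_0\prod_{j=1}^d(w-c_j),\\
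\gamma=\max_j|c_j|,\qquad\rho=\max_{p'(w)=0}|p(w)|^{-1/d}.
\end{gathered}\label{rho}
\end{equation}
Then $\rho$ is the largest modulus of a critical value of the projection of the
curve $\{h=1\}$ to the $x$-axis. The curve
$$\Gamma=\{\partial H/\partial y=0\}$$
consists of the critical points of $H$ and those of the projections of its
level curves. Let $r(H,T)$ be the radius of the smallest closed disc containing
the projection of $\Gamma\cap\{|H|\leq T\}$ to the $x$-axis.

\begin{theorem}\label{comp}
If the critical values of $H$ lie in $\oD_T$, $T>0$, then
$$\rho\,T^{1/d}\leq r(H,T)\leq2000\,\rho\,T^{1/d}.$$
\end{theorem}

\begin{corollary}\label{bidisc}
Let in addition $0$ be a critical point of $H$. Then the topology of all the
curves $S_t$, $|t|\leq T$, is contained in $\oD_{X,Y}$ with
$$X=4000\,\rho\,T^{1/d},\qquad Y=37\gamma X.$$
Conversely, any bidisc containing the topology of these curves has
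$X\geq\rho\,T^{1/d}$ and $Y\geq\gamma X$.
\end{corollary}

We have not determined the best numerical constants. For the analogue of
Theorem \ref{comp} in one variable the constant is $2$, because a continuum of
capacity one lies in a disc of radius $2$. Example \ref{cheb} shows that in two
variables it is at least $3$. We do not claim that the exponents in the
Addendum are sharp.

\subsection{The method}

The proof in \cite{g} uses vanishing cycles and the Picard--Lefschetz theorem.
Here we use the Schwarz lemma in Teichm\"uller space instead. After the usual
rescaling, the level curves lying beyond the critical values form a smooth
family over a disc, with central fibre $\{h=1\}$. We trivialize this family by
a holomorphic motion whose dilatation is bounded independently of $H$ and $d$.
A power series expansion of the motion then shows that the size $M$ of the
topology satisfies $M\leq0.49M+\mathrm{const}\cdot\rho$.

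The simultaneous uniformization of a family of algebraic curves goes back to
Bers and to Griffiths \cite{gr}. The use of harmonic Beltrami coefficients over
the disc of radius $1/3$ is an idea of Bers and Royden \cite{br}. The
hyperbolic metric of the set of noncritical values also plays a role, together
with Hodge norms, in the recent estimate \cite{dls} of the number of zeros of
Abelian integrals.

\section{Upper bounds of topology. Proof of Theorem \ref{comp} and Corollary
\ref{bidisc}}

\subsection{The plan of the proof of Theorem \ref{comp}}

Replacing $H(z)$ by $T^{-1}H(T^{1/d}z)$, we may assume that $T=1$.

The polynomials $h$ and $\partial h/\partial y$ have no common zero line. Hence
$H:\Gamma\to\cc$ is proper. For any $x_0\in\cc$ the function $(x-x_0)^d/H$
extends holomorphically to the points at infinity of the branches of $\Gamma$.
Its values there are the numbers $1/p(w)$ with $p'(w)=0$. The maximum principle
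on $\Gamma\cap\{|H|\geq1\}$ gives
$$\rho\leq\max\{|x-x_0|:(x,y)\in\Gamma,\ |H(x,y)|=1\}.$$
This is the lower bound in the Theorem.

For the upper bound consider the curves
$$C_s=\{z\in\cc^2:s^dH(z/s)=1\},\qquad|s|<1.$$
The equation is polynomial in $s$. One has $C_0=\{h=1\}$, and
$C_s=s\cdot S_{s^{-d}}$ for $s\neq0$. All these curves are smooth. Their
closures meet the line at infinity transversally at the same $d$ points, which
we call the {\it ends}.

\begin{lemma}\label{motion}
There are quasiconformal diffeomorphisms $\phi_s:C_0\to C_s$, $|s|<1/3$, with
$\phi_0=\mathrm{id}$ and the following properties:

(a) $\phi_s(P)\in\cc^2$ is smooth in $(s,P)$ and holomorphic in $s$;

(b) the Beltrami coefficient of $\phi_s$ has modulus at most $3|s|$;

(c) $\phi_{\omega s}(\omega P)=\omega\phi_s(P)$ whenever $\omega^d=1$.
\end{lemma}

Lemma \ref{motion} is proved in 2.2. Put
$$\xi(P)=\frac{\partial}{\partial s}\,x(\phi_s(P))\Big|_{s=0}.$$
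By (c), $\xi(\omega P)=\xi(P)$. The quotient of $C_0$ by the $d$-th roots of
unity is the unramified covering
\begin{equation}
C_0\to\Sigma=\overline\cc\setminus\{c_1,\dots,c_d\},\qquad(x,y)\mapsto w=y/x,
\label{cover}
\end{equation}
and $x^d=1/p(w)$ on $C_0$. So $\xi$ is a smooth function of $w\in\Sigma$. We
take $x_0=\xi(\infty)$ as the centre of the required disc and put
$$M=\max\{|x-x_0|:(x,y)\in\Gamma,\ |H(x,y)|\leq15^d\}>0,$$
$$g_P(s)=\frac{x(\phi_s(P))}s-x_0.$$

\begin{lemma}\label{core}
The ends of $C_0$ have pairwise disjoint open neighbourhoods
$B_1,\dots,B_d\subset C_0$ such that every point $P$ of
$\mathcal K=C_0\setminus\bigcup B_j$ satisfies
\begin{equation}
|x(P)|\leq2.85\,\rho,\qquad|g_P(s)|\leq9.63\,M\ \text{ for }\ |s|=1/15.
\label{onK}
\end{equation}
Moreover, $\xi(w)=O(|w-c_j|^{-1/2})$ as $w\to c_j$.
\end{lemma}

\begin{lemma}\label{first}
If $R\geq\rho$, $P\in C_0$ and $|x(P)|\leq R$, then $|\xi(P)-x_0|\leq54R$.
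\end{lemma}

These Lemmas are proved in 2.3 and 2.4.

\begin{proof}[Proof of Theorem \ref{comp} modulo the three Lemmas]
For $P\in\mathcal K$ write
$$g_P(s)=\frac{x(P)}s+(\xi(P)-x_0)+\sum_{k\geq1}g_ks^k.$$
Parseval's identity and (\ref{onK}) give $\sum|g_k|^215^{-2k}\leq(9.63M)^2$.
Let $|s|=1/300$. By the Cauchy--Schwarz inequality,
$$\Big|\sum_{k\geq1}g_ks^k\Big|\leq\frac{9.63M}{\sqrt{399}}<0.49M.$$
Together with (\ref{onK}) and Lemma \ref{first} this yields
$$|g_P(s)|\leq M':=(300+54)\cdot2.85\,\rho+0.49M.$$

Therefore, for $t=s^{-d}$, the part of $S_t$ lying over $\{|x-x_0|>M'\}$ is
covered by the disjoint open sets $s^{-1}\phi_s(B_j)$. Each of them is a
neighbourhood of exactly one end. So each connected component of this part has
at most one end. A component is projected properly onto $\{|x-x_0|>M'\}$. The
degree of the projection is the number of ends of the component, since $x$ has
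a simple pole at every end. Thus the degree is one, and the component contains
no point of $\Gamma$.

We have shown that $|x-x_0|\leq M'$ on $\Gamma\cap\{|H|=300^d\}$. By the
maximum principle the same holds on $\Gamma\cap\{|H|\leq300^d\}$. Hence
$M\leq M'$, that is, $0.51M\leq1009\rho$. Consequently
$r(H,1)\leq M\leq2000\rho$.
\end{proof}

\subsection{The holomorphic motion. Proof of Lemma \ref{motion}}

Write $C_0=U/G$, where $U$ is the upper half-plane and $G$ is a Fuchsian group.
Let $Q$ be the space of $G$-invariant holomorphic quadratic differentials
$\varphi$ in the lower half-plane with finite norm
$$\|\varphi\|_Q=\sup4(\operatorname{Im}z)^2|\varphi(z)|.$$
For a $G$-invariant Beltrami coefficient $\mu$ on $U$, let $f^\mu$ be the
quasiconformal homeomorphism of $\overline\cc$ that fixes $0,1,\infty$, has
coefficient $\mu$ in $U$ and is conformal in the lower half-plane. We use three
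classical facts.

(T1) {\it The Bers embedding and Nehari's bound} (see \cite{b}). The Schwarzian
derivative of $f^\mu$ in the lower half-plane identifies the Teichm\"uller
space $\mathcal T$ of $C_0$ with a domain in the ball $\|\varphi\|_Q\leq6$. The
base point corresponds to $0$.

(T2) {\it The Ahlfors--Weill theorem} \cite{aw}. If $\|\varphi\|_Q<2$, then the
{\it harmonic} Beltrami coefficient
$\mu_\varphi(z)=-2(\operatorname{Im}z)^2\varphi(\bar z)$, whose supremum norm
is $\|\varphi\|_Q/2$, represents the point $\varphi\in\mathcal T$. The map
$f^{\mu_\varphi}|_U$ is a diffeomorphism onto its image. By the explicit
formula in \cite{aw}, it is real-analytic in $(\varphi,z)$ and holomorphic in
$\varphi$.

(T3) {\it The universal property} \cite{e,en}. Let $\mathcal V\to\mathcal T$ be
the quotient by $G$ of the Bers fibre space \cite{b}, whose fibre over the
class of $\mu$ is $f^\mu(U)$. Consider a marked holomorphic family of compact
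Riemann surfaces with $d$ disjoint holomorphic sections, of the same
topological type as $C_0$ with its ends. Its classifying map to $\mathcal T$ is
holomorphic. The family with the sections removed is isomorphic, as a marked
holomorphic family, to the pull-back of $\mathcal V$.

The closures of the curves $C_s$, together with their ends, form such a family.
Its base $D_1$ is simply connected, so the identity of $C_0$ extends to a
marking. Let $\Phi:D_1\to\mathcal T\subset Q$ be the classifying map. By (T1)
and the Schwarz lemma, $\|\Phi(s)\|_Q\leq6|s|$. For $|s|<1/3$ the map
$f^{\mu_{\Phi(s)}}$ induces, by (T2) and (T3), a diffeomorphism
$\phi_s:C_0\to C_s$ satisfying (a) and (b).

To prove (c), note that $C_{\omega s}=\omega C_s$ and put
$$\tilde\phi_s(P)=\omega^{-1}\phi_{\omega s}(\omega P).$$
This is another continuous family of maps $C_0\to C_s$ that starts at the
identity. So $\tilde\phi_s$ is homotopic to $\phi_s$. Its Beltrami coefficient
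is harmonic, since conformal automorphisms of $C_0$ preserve the class of
harmonic coefficients. By (T2), two harmonic coefficients of norm less than one
that represent the same point of $\mathcal T$ coincide. Hence
$\tilde\phi_s^{-1}\circ\phi_s$ is a conformal automorphism of $C_0$ homotopic
to the identity, and so is the identity. Lemma \ref{motion} is proved.

\subsection{Neighbourhoods of the ends. Proof of Lemma \ref{core}}

Let $S$ be a hyperbolic Riemann surface of finite area with numbered punctures.
Let $\pi_j:D_1\setminus0\to S$ be the holomorphic covering associated with a
small loop around the $j$-th puncture. It is unique up to a rotation and
univalent near $0$. For $0<a<1$ put
$$B_j(S,a)=\pi_j(D_a\setminus0).$$
These sets have the following properties.

(H1) If $f$ maps $\{|x|>R\}$ biholomorphically onto a neighbourhood of the
$j$-th puncture, with $\infty$ corresponding to the puncture, then
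$f(\{|x|>R/a\})\subset B_j(S,a)$. Indeed, $f$ lifts under $\pi_j$, and the
Schwarz lemma applies to the lift.

(H2) A $\frac32$-quasiconformal homeomorphism $S'\to S$ respecting the
numbering sends $B_j(S',a^{3/2}/2)$ into $B_j(S,a)$. Indeed, it lifts to a
$K$-quasiconformal self-homeomorphism $f$ of $D_1$ fixing $0$, with $K=3/2$.
Such a homeomorphism satisfies $|f(q)|\leq4^{1-1/K}|q|^{1/K}$
\cite[Chapter II, \S3]{lv}.

(H3) The sets $B_j(S,e^{-\pi})$ are pairwise disjoint, and $\pi_j$ is injective
on $D_{e^{-\pi}}\setminus0$. This is the collar theorem for the cusp
neighbourhoods bounded by horocycles of length $2$ \cite[Theorem 4.4.6]{bu}.

Put $\eta=e^{-\pi/3}$ and $B_j=B_j(C_0,\eta)$. A small loop around an end of
$C_0$ is mapped by (\ref{cover}) to a loop going $d$ times around the
corresponding point $c_j$. So the image of $B_j$ is $B_j(\Sigma,\eta^d)$. Since
$\eta^d\leq e^{-\pi}$, property (H3) for $\Sigma$ shows that the $B_j$ are
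disjoint.

Over $\{|x|>\rho\}$ the curve $C_0$ is a union of $d$ disjoint graphs. By (H1),
on $\mathcal K$ one has $|x|\leq\rho/\eta<2.85\rho$.

Now let $|s|=1/15$. Then $\phi_s^{-1}$ is $\frac32$-quasiconformal, by (b). By
the definition of $M$, the curve $s^{-1}C_s$ is a union of $d$ disjoint graphs
over $\{|x-x_0|>M\}$. If $|g_P(s)|>2a^{-3/2}M$, then (H1) gives
$\phi_s(P)\in B_j(C_s,a^{3/2}/2)$ for some $j$, and (H2) gives
$P\in B_j(C_0,a)$. Thus
\begin{equation}
|g_P(s)|\leq2a^{-3/2}M\quad\text{whenever}\quad P\notin\bigcup_jB_j(C_0,a).
\label{depth}
\end{equation}
For $a=\eta$ this is the second inequality in (\ref{onK}), since
$2e^{\pi/2}<9.63$.

Finally, let $P=\pi_j(q)$ with $q$ small. By (H3) for $C_0$, inequality
(\ref{depth}) applies with $a=|q|$. The mean of $g_P$ over the circle
$|s|=1/15$ is $\xi(P)-x_0$, so $\xi(P)=O(|q|^{-3/2})$. Since $|w-c_j|$ has the
order of $|q|^d$ and $d\geq3$, the last statement of the Lemma follows.

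\subsection{The first variation. Proof of Lemma \ref{first}}

By Lemma \ref{motion}(b),
$$|\bar\partial(x\circ\phi_s)|\leq3|s|\,|\partial(x\circ\phi_s)|.$$
Dividing by $|s|$ and letting $s\to0$, we get
$$|\partial\xi/\partial\bar w|\leq3|x'(w)|,\qquad x(w)=p(w)^{-1/d}.$$
The function $|x'|$ does not depend on the branch. It is
$O(|w-c_j|^{-1-1/d})$ near $c_j$ and $O(|w|^{-2})$ at infinity. Apply the
Cauchy--Green formula to $\xi$. By the last statement of Lemma \ref{core},
small circles around the $c_j$ contribute nothing in the limit. Hence, for
finite $w\in\Sigma$,
$$|\xi(w)-\xi(\infty)|\leq\frac3\pi I(w),\qquad
I(w)=\int_\cc\frac{|x'(\zeta)|}{|\zeta-w|}\,\dd^2\zeta.$$
Lemma \ref{first} is therefore implied by the next Proposition.

\begin{proposition}
If $R\geq\rho$ and $|x(w)|\leq R$, then $I(w)\leq18\pi R$.
\end{proposition}

\begin{proof}
Multiplying $p$ by $R^d$, we may assume that $R=1$. Then $|p(w)|\geq1$, and $p$
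has no critical values in $D_1$. We split the integral into two parts.

{\it The part over $\{|p|<1/2\}$.} The polynomial $p$ has $d$ univalent inverse
branches $\psi_j:D_1\to\cc$, and each of them omits $w$. By Koebe's quarter
theorem, for $|\tau|<1/2$ one has
$$\frac{|\psi_j'(\tau)|}{|\psi_j(\tau)-w|}\leq\frac4{1-|\tau|^2}\leq\frac{16}3.$$
So this part equals
$$\sum_{j=1}^d\frac1d\int_{|\tau|<1/2}|\tau|^{-1-1/d}
\frac{|\psi_j'(\tau)|}{|\psi_j(\tau)-w|}\,\dd^2\tau
\leq\frac{32\pi}3\int_0^{1/2}r^{-1/3}\,\dd r<10.1\pi.$$

{\it The part over $\{|p|\geq1/2\}$.} On this set $|x|\leq2^{1/d}<1.26$. In
polar coordinates $\zeta=w+re^{i\theta}$ the integral equals
$\int_0^{2\pi}\ell(\theta)\,\dd\theta$, where $\ell(\theta)$ is the integral of
$|x'|\,\dd r$ over the intersection of the ray with the set.

Fix a ray that avoids the roots, and let $\alpha_j\in(0,\pi]$ be its angle with
the vector $c_j-w$. Along the ray the total variation of $\arg(\zeta-c_j)$ is
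$\pi-\alpha_j$. The negative variation $\nu_j$ of $\log|\zeta-c_j|$ is
$-\log\sin\alpha_j$ if $\alpha_j<\pi/2$, and zero otherwise. Since
$$\log x=\mathrm{const}-\frac1d\sum_j\log(\zeta-c_j),$$
the positive variation of $\min(|x|,2^{1/d})$ is at most
$\frac{1.26}d\sum\nu_j$. The latter function starts at a value at most $1$ and
tends to $0$. So its total variation is at most $1$ plus twice its positive
variation. From $|\dd x|\leq\big|\dd|x|\big|+|x|\,|\dd\arg x|$ we get
$$\ell(\theta)\leq1+\frac{1.26}d\sum_j(2\nu_j+\pi-\alpha_j).$$
The integrals of $\nu_j$ and $\pi-\alpha_j$ in $\theta$ are $\pi\log2$ and
$\pi^2$. Hence the second part is at most
$$2\pi+1.26\,(2\pi\log2+\pi^2)<7.8\pi.$$
The sum of the two parts is less than $18\pi$.
\end{proof}

The proof of Theorem \ref{comp} is complete.

\subsection{From critical values of projection to the bidisc. Proof of
Corollary \ref{bidisc}}

The origin belongs to $\Gamma\cap\{|H|\leq T\}$. So Theorem \ref{comp} implies
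that $|x|\leq X=4000\rho T^{1/d}$ on this set. Fix $t$ with $|t|\leq T$. Over
$\{|x|>X\}$ the curve $S_t$ is the union of disjoint graphs of holomorphic
functions $y_j(x)=c_jx+O(1)$.

Let $N>0$ be the largest distance between two roots of $H(x,\cdot)-t$ for
$|x|\leq X$. We claim that
\begin{equation}N\leq18\gamma X.\label{width}\end{equation}
For $i\neq j$ the function
$$V(x)=\log\frac{N|x|}{X|y_i(x)-y_j(x)|}$$
is harmonic in $\{|x|>X\}\cup\infty$. Its lower limits at the boundary are
nonnegative, so $V\geq0$. Also $V(\infty)\geq\log(N/(2\gamma X))$. Harnack's
inequality gives $V\geq V(\infty)/2$ on the circle $|x|=3X$. That is,
$$|y_i-y_j|\leq3\sqrt{2\gamma XN}\quad\text{for }|x|=3X.$$
Apply the maximum principle to $y-y'$ on the curve
$\{(x,y,y'):H(x,y)=H(x,y')=t\}$. It gives $N\leq3\sqrt{2\gamma XN}$, which is
(\ref{width}).

The mean of the $d$ roots of $H(x,\cdot)-t$ is an affine function $kx+\beta$
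that does not depend on $t$, and $|k|\leq\gamma$. For $x=0$ and $t=H(0)$ one of
the roots is zero. Hence $|\beta|\leq18\gamma X$, by (\ref{width}). It follows
that $|y|\leq37\gamma X$ on $S_t\cap\{|x|\leq X\}$. This proves the first
statement of the Corollary.

It also shows that for {\it every} $x\in\cc$ the roots can be numbered so that
\begin{equation}|y_j(x)-c_jx|\leq38\gamma X.\label{near}\end{equation}
For $|x|\leq X$ this is the triangle inequality, and for $|x|>X$ it follows
from the maximum principle.

Conversely, suppose that some bidisc $\oD_{X,Y}$ contains the topology of all
the curves $S_t$, $|t|\leq T$. Then $X\geq r(H,T)\geq\rho T^{1/d}$. The
boundary values of $y_j(x)/x$ on $|x|=X$ have modulus at most $Y/X$, so
$|c_j|\leq Y/X$. The Corollary is proved.

\section{Bounds for the highest homogeneous part. Proof of Theorems \ref{main}
and \ref{crit}}

\subsection{The plan of the proof of Theorem \ref{main}}

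Fix $n\geq2$ and $0<c\leq1$. Put
$$\delta=\sin\frac cn,\qquad b=\delta\sqrt d,\qquad\La=\log_2\frac2b,\qquad
\mathcal L=\frac1b\Big(1+\frac{\sqrt d}\La\Big).$$
Since $0.95c/n\leq\delta\leq c/n$, one has $b<1$ and
\begin{equation}
0.8\frac{\sqrt n}c\leq\frac1b\leq1.06\frac{\sqrt n}c,\qquad
\frac12\log_2\frac nc\leq\La\leq2\log_2\frac nc.\label{bL}
\end{equation}
Consequently $\mathcal R/4\leq\mathcal L\leq2\mathcal R$, with $\mathcal R$ as
in (\ref{new}).

Below we consider only orthonormal coordinates with $h(0,1)\neq0$. The numbers
$\rho$ and $\gamma$ from (\ref{rho}) depend on their choice.

\begin{lemma}\label{upper}
Let $\|h\|=1$ and $c'(h)\geq c$. Each of the following statements holds in
suitable coordinates:

(a) $\rho\leq9/b$ and $\gamma\leq\sqrt n$;

(b) $\rho\sqrt{1+\gamma^2}\leq135\,\mathcal L$;

(c) $\rho\gamma\leq16\,n\,c^{-n/d}$.
\end{lemma}

\begin{lemma}\label{lower}
There is a generic $h$ of degree $n+1$ with $\|h\|=1$ and $c'(h)\geq c$ such
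that $\rho\sqrt{1+\gamma^2}\geq\mathcal L/720$ in all coordinates.
\end{lemma}

These Lemmas are proved in 3.3 and 3.4.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Corollary \ref{bidisc} with $T=5$ and enlarge $Y$ if necessary. We obtain
a bidisc with $X\leq7000\rho$ and $Y=37\max(1,\gamma)X$. Lemma \ref{upper}(b)
gives
$$Y\leq37\cdot7000\cdot135\,\mathcal L\leq10^8\mathcal R.$$
Lemma \ref{upper}(a) with $c=c'$ and (\ref{bL}) give the last statement of the
Theorem.

For the lower bound take $h$ from Lemma \ref{lower}. The polynomial
$H=h+\varepsilon xy$ is weakly normalized for small $\varepsilon>0$, since its
critical values are $\varepsilon^{d/(d-2)}$ times those of $h+xy$. Suppose that
in some orthonormal coordinates its topology for $|t|\leq5$ lies in
$\oD_{X,Y}$, $X\leq Y$. Then $H$ has degree $d$ in $y$, so $h(0,1)\neq0$. By
Corollary \ref{bidisc},
$$Y\geq\max(1,\gamma)\,\rho\geq\frac{\mathcal L}{720\sqrt2}\geq10^{-4}\mathcal R.
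\qedhere$$
\end{proof}

\subsection{A priori bounds in terms of the zero lines}

We represent the points of $\mathbb{CP}^1$ by unit vectors and put
$[u,v]=|\det(u,v)|$. This is the sine of the angle between the lines, and it is
a metric on $\mathbb{CP}^1$. In 3.2--3.4 all distances refer to this metric.
Its balls are called {\it caps}. If the total area of $\mathbb{CP}^1$ is
normalized to be one, a cap of radius $r\leq1$ has area $r^2$.

Let $u_1,\dots,u_d$ be the zero lines of $h$. The condition $c'(h)\geq c$ means
that $[u_i,u_j]\geq\delta$ for $i\neq j$. Write
$$h(z)=A\prod_j\det(z,u_j).$$
The mean of $\log[u,u_j]$ over $u\in\mathbb{CP}^1$ is $-1/2$. Therefore
$\|h\|=1$ implies
\begin{equation}1\leq|A|\leq e^{d/2}.\label{A}\end{equation}
Let $v=(0,1)$ be the $y$-axis. Then $|x(u)|=[u,v]$ for a unit vector $u$, and
$$\sigma:=\min_j[v,u_j]=(1+\gamma^2)^{-1/2}.$$

For a point $u$ let $r_1\leq\dots\leq r_d$ be its distances to the zero lines.
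Then
\begin{equation}r_k\geq\delta\sqrt k/4\quad\text{for}\quad k\geq2.
\label{pack}\end{equation}
Indeed, $r_k\geq\delta/2$. Hence the cap of radius $2r_k$ centred at $u$
contains $k$ disjoint open caps of radius $\delta/2$, and we compare the areas.

Put
$$F(u)=\prod_{j=1}^d\max([u,u_j],b)^{1/d}\geq b.$$

\begin{proposition}\label{pF}
Let $\|h\|=1$, $c'(h)\geq c$ and $\sigma\geq\delta$. Then
$$\rho\leq9\max_u\frac{[u,v]}{F(u)}.$$
\end{proposition}

\begin{proof}
The number $\rho$ is the maximum of $[u,v]\,|h(u)|^{-1/d}$ over the unit
vectors $u$ with $\frac{\partial h}{\partial y}(u)=0$. Fix such a $u$ and
number the zero lines so that $r_k=[u,u_k]$. One has
$\sum_k\det(v,u_k)/\det(u,u_k)=0$ and $[u_1,u_k]\leq2r_k$. So
$$\frac{[v,u_1]}{r_1}\leq\sum_{k\geq2}\frac{[v,u_1]+2r_k}{r_k},\qquad
\frac1{r_1}\leq\frac n{r_2}+\frac{2n}\sigma\leq\frac{4n}\delta.$$
By (\ref{pack}), $r_k\geq\frac14\sqrt{k/d}\,\max(r_k,b)$ for $k\geq2$. By the
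preceding inequality, the same holds for $k=1$ with an additional factor $1/n$
on the right. Now (\ref{A}), $d!\geq(d/e)^d$ and $n^{1/d}<1.32$ give
$$|h(u)|^{1/d}\geq\frac{F(u)}{4\sqrt e\,n^{1/d}}\geq\frac{F(u)}9.\qedhere$$
\end{proof}

\subsection{Choice of basis. Proof of Lemma \ref{upper}}

{\bf Statement (a).} A union of $d$ caps of radius less than $d^{-1/2}$ has
area less than one. By compactness there is a $v$ with
$\sigma\geq d^{-1/2}>\delta$. Take it as the $y$-axis. Then
$\gamma\leq\sqrt n$, and $\rho\leq9/b$ by Proposition \ref{pF}.

\medskip
\noindent{\bf Statement (b).} We have to bound $\rho/\sigma$. Let $u_*$ be a
minimum point of $F$ and write $F(u_*)=be^a$. Then
\begin{equation}a=\frac1d\sum_j\log\max\Big(1,\frac{[u_*,u_j]}b\Big)\geq0.
\label{a}\end{equation}

{\it Case 1: $b\geq1/16$ or $e^a\geq b^{-1/4}$.} Then $e^{-a}\leq2b^{1/4}$.
Also $b^{1/4}\La=2^{(1-\La)/4}\La<3$. In the coordinates from (a), Proposition
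\ref{pF} gives
$$\frac\rho\sigma\leq\frac{9\sqrt d\,e^{-a}}b\leq\frac{54\sqrt d}{b\La}.$$

{\it Case 2: $b<1/16$ and $e^a<b^{-1/4}$.} Now $\La>5$. A zero line at distance
at least $\sqrt b$ from $u_*$ contributes at least $\frac12\log(1/b)\geq\La/4$
to the sum in (\ref{a}). So there are at most $4ad/\La$ such lines. Consider
the disjoint annuli
$$\{u:\theta\leq[u,u_*]<4\theta\},\qquad\theta=4^{-i},\quad
1\leq i\leq\lfloor(\La-1)/4\rfloor.$$
There are at least $\La/9$ of them, and $\theta\geq\sqrt b$ for each. Fix one
that contains $N\leq36ad/\La^2$ zero lines.

The set $\{2\theta\leq[u,u_*]\leq3\theta\}$ has area $5\theta^2$. So it
contains a point $v$ outside the caps of radius $\theta/\sqrt{N+1}$ centred at
those $N$ lines. The other zero lines are at distance at least $\theta$ from
$v$. With $v$ as the $y$-axis,
$$\sigma\geq\frac\theta{\sqrt{N+1}}\geq\sqrt{\frac b{d+1}}\geq\delta.$$

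For any $u$ and $j$, one of $[u,u_j]$ and $[u_*,u_j]$ is at least $[u,u_*]/2$.
Hence $F(u)F(u_*)\geq b\,[u,u_*]/2$, that is, $[u,u_*]/F(u)\leq2e^a$. Moreover,
$e^{2a}\leq b^{-1/2}\leq\theta/b$. Therefore
$$\frac{[u,v]}{F(u)}\leq\frac{[u,u_*]}{F(u)}+\frac{3\theta}{F(u_*)}
\leq\frac{5\theta e^{-a}}b.$$
By Proposition \ref{pF} and the inequality $\sqrt a\,e^{-a}<1/2$,
$$\frac\rho\sigma\leq\frac{45e^{-a}}b\Big(1+\frac{6\sqrt{ad}}\La\Big)
\leq\frac{45}b\Big(1+\frac{3\sqrt d}\La\Big)\leq135\,\mathcal L.$$

\medskip
\noindent{\bf Statement (c).} Let $\Delta$ be the diameter of the set of zero
lines. Every $u$ is at distance at least $\Delta/2$ from one of them. So
$F\geq b^{n/d}(\Delta/2)^{1/d}$, and
$$\rho\leq9\,b^{-n/d}(2/\Delta)^{1/d}\quad\text{whenever }\sigma\geq\delta.$$
If $\Delta\geq1/2$, use the coordinates from (a). If $\Delta<1/2$, take a zero
line as the $x$-axis; then $\gamma\leq2\Delta$ and
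$\sigma\geq\sqrt3/2>\delta$. In both cases
$\gamma(2/\Delta)^{1/d}\leq4^{1/3}\sqrt n$, and (c) follows from (\ref{bL}).
Lemma \ref{upper} is proved.

\subsection{The extremal configuration. Proof of Lemma \ref{lower}}

We put most of the zero lines into one small cap, which makes $\rho$ large. The
others are spread over all scales, so that the $y$-axis cannot keep far from
them.

Fix a point $u_*$ and put
$$\langle v\rangle=\max([v,u_*],b),\qquad E=\frac{\sqrt d}{5\La}.$$
First we construct a finite set $Z\subset\mathbb{CP}^1$. If $E\leq1$, let $Z$
be empty. If $E>1$, then $d>25$, $b<1/4$ and $\La>3$. In this case we choose
points successively, adding a point $v$ as long as there is one whose distance
to all the previous points exceeds $\langle v\rangle/E$. The distances between
the chosen points exceed $b/E>\delta$.

The sphere is covered by at most $\La$ sets
$\{\theta/2<\langle v\rangle\leq\theta\}$, $\theta=2^{-i}$. The points chosen
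in one of them lie in a cap of radius $\theta$ and are
$\theta/(2E)$-separated. Comparing areas, we see that there are at most
$(4E+1)^2\leq d/\La^2$ of them. So the process stops, and
$$\#Z\leq d/\La.$$

Next we complete $Z$ to a set $\{u_1,\dots,u_d\}$ with pairwise distances at
least $\delta$, by adding points from the cap $\{[u,u_*]\leq b\}$. This is
possible because fewer than $d$ caps of radius $\delta$ have total area less
than $b^2$. We call the added points {\it inner}. Let $h$ be a polynomial of
unit norm with the zero lines $u_j$. Then $c'(h)\geq c$.

Consider any coordinates, and let $v$ be the $y$-axis. By construction,
\begin{equation}\sigma\leq\frac{2\langle v\rangle}{\max(E,1)}.\label{sig}
\end{equation}
By (\ref{pack}), at most $\max(1,d/4)$ zero lines are closer than $b/8$ to $v$.
The number of inner points is $d$ if $E\leq1$, and at least $2d/3$ otherwise.
So there are two inner points $u_i$, $u_j$ at distance at least $b/8$ from $v$.
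These distances are also at least $[v,u_*]-b$, and hence at least
$\langle v\rangle/9$.

Let us estimate
$$|p(w)|=|A|\prod_k|\det((1,w),u_k)|$$
on the segment $[c_i,c_j]$. Each factor is a convex function of $w$. Its value
at $c_i$ is $[u_i,u_k]/[u_i,v]$, and similarly at $c_j$. Thus on the segment
the $k$-th factor is at most $18b/\langle v\rangle$ if $u_k$ is inner, and at
most $9/\langle v\rangle$ otherwise. Since
$(2b)^{-\#Z/d}\leq b^{-1/\La}\leq2$, inequality (\ref{A}) gives
$$|p(w)|^{1/d}\leq\frac{9\sqrt e}{\langle v\rangle}(2b)^{1-\#Z/d}
\leq\frac{60b}{\langle v\rangle},\qquad w\in[c_i,c_j].$$
The set $\{|p|<\rho^{-d}\}$ contains no critical point of $p$. So it has $d$
components, each containing one root, and the segment must leave it. Hence
$\rho\geq\langle v\rangle/(60b)$. Together with (\ref{sig}) this yields
$$\frac\rho\sigma\geq\frac{\max(E,1)}{120b}\geq\frac{1+5E}{720b}
=\frac{\mathcal L}{720}.$$
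This proves Lemma \ref{lower} and completes the proof of Theorem \ref{main}.

\subsection{Lower terms. Proof of the Addendum and of Theorem \ref{crit}}

Let $\|h\|=1$, let $0$ be a critical point of $H$, and let the critical values
lie in $\oD_T$. Denote by $h_m$ the homogeneous part of $H$ of degree $m$. We
show that
\begin{equation}
\|h_{d-k}\|\leq\big(LT^{1/d}/2\big)^k\quad\text{for }1\leq k\leq n,\qquad
L=10^8n^3(c')^{-n/d}.\label{coef}
\end{equation}

Use the coordinates from Lemma \ref{upper}(c) with $c=c'$. The right-hand side
of (\ref{near}) is at most
$$B=2.5\cdot10^6\,n\,(c')^{-n/d}\,T^{1/d}.$$
Apply (\ref{near}) with $t=H(0)$. For $z=(x,y)$ it gives
$$|H(z)-H(0)|\leq|p_0|\prod_j(|y-c_jx|+B)
\leq\Big(1+\frac1d\Big)^d|p_0|\prod_j\max(|y-c_jx|,dB).$$
By Jensen's formula, $|p_0|\prod_j\max(|y-c_jx|,dB)$ is the geometric mean of
$|h(x,\cdot)|$ over the circle of radius $dB$ centred at $y$. So it is at most
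$(|z|+dB)^d$. Consequently
$$|H(z)-H(0)|\leq e^2(d^2B)^d\quad\text{for }|z|=d^2B.$$
Cauchy's inequalities on the lines through $0$ give
$\|h_{d-k}\|\leq e^2(d^2B)^k$. Since $d\leq3n/2$, one has
$e^2d^2B\leq LT^{1/d}/2$, and (\ref{coef}) follows.

If $H$ is weakly normalized, take $T=2$. Then $h_1=0$ and $|h_0|\leq2$, so
$$\|H'\|\leq2+\sum_{k=1}^{n-1}(0.63L)^k\leq L^{n-1}.$$
This proves the Addendum.

If $H$ is centrally-rescaled and all its critical values have modulus at most
$T=L^{-d}$, then (\ref{coef}) gives $1=\|H'\|\leq\sum_{k=1}^n2^{-k}<1$. This
contradiction proves the bound in Theorem \ref{crit}. The sharpness of the
exponent is shown by the first example below.

\subsection{Two examples}

\begin{example}
The polynomial
$$H=(x+1)y^n-\varepsilon^nx^{n+1}$$
has a critical point at $0$. Its critical values are $0$ and
$(-\varepsilon)^n$. Fix $n$ and let $\varepsilon\to0$. Then $c'$ has the order
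of $\varepsilon$, $\|H'\|=1$, and $\|h\|$ has a positive limit. So $H$ becomes
centrally-rescaled after homotheties of $\cc^2$ and $\cc$ whose ratios stay
bounded away from $0$ and $\infty$. The resulting polynomial has critical
values $O((c')^n)$. This completes the proof of Theorem \ref{crit}.
\end{example}

\begin{example}\label{cheb}
Consider the Chebyshev polynomial of the root system $A_2$, which was used by
Chmutov \cite{ch} to construct nodal surfaces. It is defined by
$$H\Big(\sum q_i,\sum q_i^{-1}\Big)=\sum(q_i^d+q_i^{-d}),\qquad q_1q_2q_3=1.$$
Here $h=x^d+y^d$, so $\rho=1$. A critical point of the right-hand side is a
triple for which the three numbers $q_i^d-q_i^{-d}$ coincide. It follows that
the critical values of $H$ belong to $\{6,-2,-3\}$.

Let $\omega^3=1$ and $\zeta=e^{2\pi i/d}$. The triple
$\omega(1,\zeta,\zeta^{-1})$ is critical. Its entries are distinct, so $(x,y)$
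are local coordinates near it, and it gives a critical point of $H$ with
$x=\omega(1+2\cos\frac{2\pi}d)$. Taking the three values of $\omega$, we get
$$\frac{r(H,6)}{\rho\,6^{1/d}}\geq6^{-1/d}\Big(1+2\cos\frac{2\pi}d\Big),$$
and the right-hand side tends to $3$ as $d\to\infty$. Thus the best constant in
the upper bound of Theorem \ref{comp} lies between $3$ and $2000$.
\end{example}

\end{document}
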